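\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\oBr}{\overline{\mathrm{Br}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rigidity along rays]{Rigidity of commutative actions by toral automorphisms along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

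\begin{abstract}
Wang proved that for an irreducible, possibly non-hyperbolic, $\bZ^r$-action by toral automorphisms, the elements close to a subspace of dimension at least two already move every point densely, apart from obvious exceptions. We replace the subspace by a single ray, along which the action is assumed totally irreducible. For every point, the rays along which the corresponding statement fails form a set that is $\sigma$-porous in every set of positive lower dimension. If the point is Diophantine, for instance algebraic, they form a set of packing dimension zero. We also show that Wang's theorem holds for subsets of his slices with only $O(R^{1+\delta})$ elements of norm at most $R$, for every $\delta>0$. The results apply to $\times2,\times3$ on the circle as well.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

Furstenberg \cite{F67} proved that $\{2^k3^mx\}$ is dense modulo $1$ for every irrational $x$, and Berend \cite{B83} determined the commutative semigroups of toral endomorphisms all of whose infinite orbits are dense. Wang \cite{W12} dispensed with Berend's hyperbolicity assumption and showed at the same time that only a part of the acting group is needed.

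Let $\alpha:\bZ^r\hookrightarrow\mathrm{GL}(d,\bZ)$ be an action on $\bT^d$ containing an irreducible automorphism. Then $\bR^d$ is a direct sum of invariant lines and planes $V_i$, $i\in I$, and $\alpha^n$ acts on $V_i$ as a similarity of ratio $e^{\lambda_i(n)}$, with $\lambda_i\in(\bR^r)^*$. For $S\subset I$ let $P_S=\bigcap_{i\in S}\ker\lambda_i$, and let $V_{\langle S\rangle}$ be the sum of those $V_i$ for which $\lambda_i$ vanishes on $P_S$.

\begin{theorem}[{\cite[Theorem 1.8]{W12}}]\label{Wang}
Assume that
\begin{enumerate}
\item $\dim P_S\geq2$;
\item for every $\epsilon>0$ there is $n$ with $\alpha^n$ totally irreducible and $|\lambda_i(n)|<\epsilon$ for all $i\in S$.
\end{enumerate}
Then for every $\epsilon>0$ the set $\{\alpha^n.x:|\lambda_i(n)|<\epsilon\ \forall i\in S\}$ is dense in $\bT^d$ if and only if $x$ is not the sum of a torsion point and a vector of $V_{\langle S\rangle}$.
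\end{theorem}

Hypothesis (1) cannot simply be deleted. The elements close to a line form finitely many lacunary sequences, and many points have non-dense orbits under them. The purpose of this paper is to show that, once the point is fixed, this happens for very few lines. The threshold in Theorem \ref{Wang} turns out to be ``dimension greater than one'' rather than ``dimension at least two''.

Theorem \ref{Wang} was applied to self-joinings in \cite{LW12}, and effective forms of the theorems of Furstenberg and Berend are in \cite{BLMV09,W11}. Two other works are closer to ours. Katz \cite{K18} proved that $\{q^na_mb_kx\}$ is dense modulo $1$ for all irrational $x$ when the sequences $a_m$ and $b_k$ have suitable $p$-adic interpolations. Hochman \cite{H26} proved that for multiplicatively independent $a,b$, almost every point of a non-atomic ergodic $\times a$-invariant measure has a dense $\times b$-orbit, and extended this to tori under a hyperbolicity assumption. There the direction is fixed and the point is random. Here the point is arbitrary and the direction varies.

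\subsection{Number-theoretical setting}\label{setting}

Let $K$ be a number field of degree $d$ and $I$ a finite set of places containing the archimedean ones. Let $V_i$ be the completion at $i$, and let $V=\bigoplus_{i\in I}V_i$, a ring which contains $K$ diagonally. Put $|v|=\max_i|v_i|$, using the usual modulus on $\bR$ and $\bC$. Let $\Gamma\subset K$ be a subgroup commensurable with the ring of $I$-integers, and let $n\mapsto\zeta^n$ be an embedding of $\bZ^r$ in the group of $I$-units with $\zeta^n\Gamma=\Gamma$. Then $\bZ^r$ acts by multiplication on the compact group
\[X=V/\Gamma.\]
We write $\pi:V\to X$ for the projection and $D.x=\{\zeta^n.x:n\in D\}$.

By \cite[Proposition 1.2]{W12}, the action $\alpha$ is of this form, with all places in $I$ archimedean, and $\alpha^n$ is irreducible exactly when $\zeta^n$ generates $K$. We call this the \emph{toral case}. Finite places cost nothing in the proofs, and we allow them in order to include the circle.

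We use three standard facts. The torsion subgroup of $X$ is $\pi(K)$. The restriction of a non-trivial character of $X$ to the archimedean part $K\otimes\bR$ of $V$ has the form $z\mapsto e^{2\pi\mathrm i\Tr(\xi z)}$ with $\xi\in K^\times$. Finally, extend $\lambda_i(n)=\log|\zeta^n_i|$ linearly to $\bR^r$; by the unit theorem and the product formula, every $\eta\neq0$ has $\lambda_i(\eta)>0$ for some $i$.

\subsection{Slices along rays}

Let $\beta_i(n)=\arg\zeta_i^n\in\bR/2\pi\bZ$ for archimedean $i$, and $\beta_i=0$ otherwise. The \emph{$\epsilon$-slice} along a set $A\subset\bR^r$ is
\[G_\epsilon(A)=\{n\in\bZ^r:\dist(n,A)<\epsilon\text{ and }\|\beta_i(n)\|<\epsilon\ \forall i\in I\}.\]
Up to a constant factor in $\epsilon$, $G_\epsilon(P_S)$ is the slice of \cite[Definition 1.7]{W12}. For $\eta\in\bS^{r-1}$ put
\[I^+_\eta=\{i:\lambda_i(\eta)>0\},\qquad W_\eta=\bigoplus_{\lambda_i(\eta)\le0}V_i,\qquad V^0_\eta=\bigoplus_{\lambda_i(\eta)=0}V_i.\]
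Following \cite{W12}, we call the points of $\pi(K+W)$ \emph{$W$-translated torsion points}. If $x$ is a $W_\eta$-translated torsion point, then $G_\epsilon(\bR_+\eta).x$ lies in finitely many translates of the image of a bounded subset of $W_\eta$, and is not dense.

For distinct embeddings $\sigma,\sigma':K\to\bC$ consider the real span of $\{n:\sigma(\zeta^n)=\sigma'(\zeta^n)\}$. Let $\cR$ be the union of these finitely many rational subspaces. An integer vector $n$ lies outside $\cR$ if and only if $\zeta^{kn}$ generates $K$ for all $k\geq1$.

\begin{definition}
A direction $\eta\in\bS^{r-1}$ is {\bf admissible} if $\eta\notin\cR$ and all places in $I_\eta^+$ are archimedean. The {\bf exceptional set} $\cE(x)$ of $x\in X$ consists of the admissible $\eta$ such that $x$ is not a $W_\eta$-translated torsion point, and yet $G_\epsilon(\bR_+\eta).x$ is not dense for some $\epsilon>0$.
\end{definition}

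\begin{definition}
A point $x=\pi(\tilde x)$ is {\bf Diophantine} if there is $\varkappa>0$ with the following property. For every integer $Q\geq1$ there is $c>0$ such that
\[|\tilde x_i-\gamma_i|\geq c(1+|\gamma|)^{-\varkappa}\]
whenever $i$ is archimedean, $\gamma\in Q^{-1}\Gamma$ and $\gamma_i\neq\tilde x_i$.
\end{definition}

By Liouville's inequality, all points of $\bT^d$ with algebraic coordinates are Diophantine. A non-Diophantine point of $\bT^d$ has some coordinate $\tilde x_i$ in a fixed set of Hausdorff dimension zero, so such points form a set of dimension at most $d-1$.

All balls are closed, and a set is $\tau$-separated if its points are at mutual distance at least $\tau$. A set $\Sigma\subset\bS^{r-1}$ has \emph{positive lower dimension} if there are $c,\delta>0$ such that $\Sigma\cap B(\eta,R\tau)$ has a $\tau$-separated subset of size at least $cR^\delta$ whenever $\eta\in\Sigma$, $R\geq1$ and $R\tau\le1$. Examples are arcs, spheres of dimension at least one, and supports of Ahlfors regular measures of any positive dimension.

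A set $\Theta\subset\Sigma$ is \emph{porous in $\Sigma$} if at no $\eta\in\Theta$ do we have $\dist(\eta',\Theta)=o(|\eta'-\eta|)$ as $\eta'\to\eta$ in $\Sigma$. A countable union of such sets is \emph{$\sigma$-porous}. A $\sigma$-porous subset of a compact set $\Sigma$ is meagre in $\Sigma$, and by the density theorem it is null for every doubling measure on $\Sigma$.

\subsection{The main results}

\begin{theorem}\label{rays}
Let $x\in X$.
\begin{enumerate}
\item[(i)] For every $\Sigma\subset\bS^{r-1}$ of positive lower dimension, $\cE(x)\cap\Sigma$ is $\sigma$-porous in $\Sigma$.
\item[(ii)] If $x$ is Diophantine, then $\cE(x)$ has packing dimension zero, and hence Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

The second theorem concerns parallel lines and needs no Diophantine condition. For $H\subset\bZ^r$ let $\#_\eta H$ be the largest size of a $1$-separated subset of the orthogonal projection of $H$ to $\eta^\perp$. A non-empty set $E\subset\bZ^r$ is \emph{abundant across $\eta$} if there are $c,\delta>0$ such that
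\begin{equation}\label{abundant}
\#_\eta(E\cap B(e,R))\geq cR^\delta\qquad\forall e\in E,\ \forall R\geq1.
\end{equation}

\begin{theorem}\label{lines}
Let $\eta$ be admissible, $E$ abundant across $\eta$, and $\epsilon>0$.
\begin{enumerate}
\item[(i)] If $x$ is not a $W_\eta$-translated torsion point, then $(E+G_\epsilon(\bR_+\eta)).x$ is dense.
\item[(ii)] In the toral case, if $x$ is not a $V^0_\eta$-translated torsion point, then $(E+G_\epsilon(\bR\eta)).x$ is dense.
\end{enumerate}
\end{theorem}

Each part of the next corollary contains the density statement of Theorem \ref{Wang}.

\begin{corollary}\label{toral}
Assume the hypotheses of Theorem \ref{Wang}.
\begin{enumerate}
\item[(i)] Let $x$ not be a $V_{\langle S\rangle}$-translated torsion point. There is a non-empty open subset $O$ of the unit sphere of $P_S$ such that $G_\epsilon(\bR_+\eta).x$ is dense for all $\epsilon>0$ and all $\eta\in O\setminus\cE(x)$. This covers almost every $\eta\in O$, and all but a set of packing dimension zero if $x$ is Diophantine.
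\item[(ii)] For all $\epsilon,\delta>0$ there is $G'\subset G_\epsilon(P_S)$, with $O(R^{1+\delta})$ elements of norm at most $R$ for $R\geq 1$, such that $G'.x$ is dense for every $x$ which is not a $V_{\langle S\rangle}$-translated torsion point.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{circle}
Let $p,q\geq2$ be multiplicatively independent integers and let $x$ be irrational. The set of slopes $\vartheta>0$ for which
\[\{p^kq^mx:\ k,m\geq0,\ |m-\vartheta k|<\epsilon\}\]
fails to be dense modulo $1$ for some $\epsilon>0$ is null for every Ahlfors regular measure of positive dimension. It has packing dimension zero if $x$ is not a Liouville number.
\end{corollary}

Note that for $\epsilon\le\frac12$ the multipliers in Corollary \ref{circle} form a lacunary sequence.

The proof has two halves, as in \cite{BLMV09,K18}. Differences of nearby orbit points, together with Baker's theorem, produce positive entropy, and positive entropy produces density. The device of letting many parallel lines cross the place where two nearby orbits separate is close to one used in \cite{H26}. In the second half we have no higher rank invariance, so measure rigidity is not available. On the circle, Lindenstrauss, Meiri and Peres \cite{LMP99} showed that quite sparse families of multipliers suffice for this half. We prove a topological substitute by a martingale estimate, Lemma \ref{square}. Its mechanism, a mixed second difference of the phase at dual scales, is borrowed from Dyatlov and Jin \cite{DJ18}. Theorem \ref{Wang} is not used.

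\subsection{Necessity of the exceptions}

The example in \cite[\S1.6]{W12} shows that the directions in $\cR$ must be excluded. Exceptional directions also occur. In the toral case, \emph{any countable set of admissible directions is contained in $\cE(x)$ for some Diophantine $x$.}

Indeed, by \cite[Theorem 1.3]{BFK11}, if the norms of real matrices $M_k$ form a lacunary sequence, then $\{x:\inf_k\dist(M_kx,\bZ^d)>0\}$ is winning for Schmidt's game, with a parameter independent of the sequence. Countable intersections of such sets have dimension $d$ \cite{S66}. Each $G_1(\bR_+\eta)$ splits into finitely many sequences along which $\|\alpha^n\|$ is lacunary. The non-Diophantine points and the $W_\eta$-translated torsion points form sets of dimension at most $d-1$, and the claim follows. The same argument applied to $\pm\eta$ shows that Theorem \ref{lines} fails for $E=\{0\}$.

The best conceivable statement is thus that $\cE(x)$ is countable for every $x$. We do not prove this, and we do not know whether Theorem \ref{rays}(ii) holds for non-Diophantine points. For either purpose our method would need Proposition \ref{core} below for sets $E$ that are not abundant. For arbitrary infinite $E$ that proposition would imply the conjecture of Erd\H{o}s that only finitely many powers $2^m$ omit the ternary digit $2$ (see \cite{L09}). The reason is that for such $m$ all the numbers $3^k2^m$, $k\in\bZ$, lie in $[0,\frac12]$ modulo $1$.

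\section{The sets $Y_\epsilon(H)$}

In this section and the next we fix an admissible $\eta$ and a non-empty open set $U\subset X$. We write $T_\epsilon=G_\epsilon(\bR\eta)$, $I^+=I^+_\eta$, $\ell_i=\lambda_i(\eta)$ and $B_R=B(0,R)\subset\bR^r$. Let $\ell$ and $\bar\ell$ be the minimum and maximum of $\ell_i$ over $I^+$. For $J\subset I^+$ put $V_J=\bigoplus_{i\in J}V_i$, and let $V^+=V_{I^+}$. The letters $c,C$ denote positive constants which may depend on the action, $\eta$, $U$ and $\epsilon$, and may change from line to line.

\subsection{Basic properties}

We have $T_\epsilon+T_{\epsilon'}\subset T_{\epsilon+\epsilon'}$. The one-parameter subgroup $t\mapsto(t\eta,0)$ of the compact group
\[\big(\bR^r\times(\bR/2\pi\bZ)^I\big)\big/\{(n,(\beta_i(n))_i):n\in\bZ^r\}\]
returns to each neighborhood of the identity with bounded gaps. Hence, as in \cite[Lemma 3.6]{W12}, for each $t\in\bR$ we can choose
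\begin{equation}\label{nt}
n_\epsilon(t)\in T_\epsilon\quad\text{with}\quad|n_\epsilon(t)-t\eta|\le C.
\end{equation}
Then $ce^{\ell_it}\le|\zeta_i^{n_\epsilon(t)}|\le Ce^{\ell_it}$ for all $i\in I$. The choice \eqref{nt} is possible for every direction, admissible or not.

For $H\subset\bZ^r$ define the closed set
\[Y_\epsilon(H)=\{y\in X:(H+T_\epsilon).y\cap U=\emptyset\}.\]
It decreases as $\epsilon$ or $H$ increases, and
\begin{equation}\label{invariance}
\zeta^{m+n}.Y_{2\epsilon}(H)\subset Y_\epsilon(H-m)\qquad\forall m\in\bZ^r,\ \forall n\in T_\epsilon.
\end{equation}

\subsection{Counting along unstable leaves}

For $i\in I^+$ and $s\in\bZ$, partition $V_i$ into the standard half-open dyadic intervals or squares whose diameter lies in $(\frac12e^{-\ell_is},e^{-\ell_is}]$. For $J\subset I^+$ let $\cQ^J_s$ be the product partition of $V_J$, which we also pull back to $V$. These partitions are nested in $s$. Let $N_J(A,s)$ be the number of cells of $\cQ_s^J$ that meet $A$.

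A set is \emph{$(J,s)$-separated} if any two of its points satisfy $|v_i-v_i'|\geq e^{-\ell_is}$ for some $i\in J$. Such points lie in different cells. Up to a factor depending only on $d$, $N_J(A,s)$ is the largest size of a $(J,s)$-separated subset of $A$.

For a closed set $Y\subset X$, let $M_J(Y,s)$ be the largest size of a $(J,s)$-separated subset $A$ of the unit ball of $V_J$ such that $y+\pi(A)\subset Y$ for some $y\in X$. If $Y$ is empty we put $M_J(Y,s)=1$.

\begin{lemma}\label{thin}
Let $\epsilon>0$. There is $C_0$ such that for all $H\subset\bZ^r$, $J\subset I^+$ and integers $D\geq1$, there are $\theta,R>0$ with the following property. Suppose that $w\geq0$ is an integer, $A\subset V$, and $y+\pi(A)\subset Y_{2\epsilon}(H\cap B_R)$ for some $y$. Suppose that the projection of $A$ to $V_i$ has diameter at most $e^{-\ell_iw}$ for $i\in J$, and at most $\theta e^{-\ell_iw}$ for $i\in I\setminus J$. Then
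\[N_J(A,w+D)\le C_0M_J(Y_\epsilon(H),D).\]
\end{lemma}

\begin{proof}
We may assume $0\in A$. Put $A'=\zeta^{n_\epsilon(w)}A$. By \eqref{invariance}, a translate of $\pi(A')$ lies in $Y_\epsilon(H\cap B_R)$. The coordinates of $A'$ are bounded by $C$ in $J$ and by $C\theta$ outside $J$, and $N_J(A,w+D)\le CN_J(A',D)$.

Cut $A'$ into boundedly many pieces, choose a separated subset in one of them, and translate it along $V_J$. This gives a $(J,D)$-separated set $A''$ of size at least $N_J(A,w+D)/C_0$, with coordinates bounded by $1$ in $J$ and by $C\theta$ outside $J$, such that a translate of $\pi(A'')$ lies in $Y_\epsilon(H\cap B_R)$.

Let $M=M_J(Y_\epsilon(H),D)$. If $|A''|>M$ occurred along a sequence with $\theta\to0$ and $R\to\infty$, we could keep $M+1$ points and pass to a limit. The limit would be a $(J,D)$-separated set of $M+1$ points in the unit ball of $V_J$, a translate of whose image lies in $\bigcap_RY_\epsilon(H\cap B_R)=Y_\epsilon(H)$. This contradicts the definition of $M$.
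\end{proof}

Let $A\subset V_J$ be finite and non-empty. The \emph{random pair of $A$ at level $w$} is $(b,b')$, where $b$ is uniform in $A$ and $b'$ is uniform among the points of $A$ in the $\cQ^J_w$-cell of $b$. Both points are uniform in $A$, and they are independent given their common cell. For $i\in J$ define the branching probabilities
\[\Br^i_w(A,\theta)=\mathbb P\big(|b_i-b'_i|\geq\theta e^{-\ell_iw}\big),\qquad\oBr^i_s(A,\theta)=\frac1s\sum_{w=0}^{s-1}\Br_w^i(A,\theta).\]

\begin{lemma}\label{branch}
There is $C_1$, depending only on the action and $\eta$, with the following property. Let $A$ be a non-empty $(J,s)$-separated subset of the unit ball of $V_J$. Let $J'\subset J$, $\theta>0$, and let $D,m\geq1$ be integers. Suppose that for all $0\le w<s$ and $b'\in A$, the set
\begin{equation}\label{slab}
\{b\in A\cap\cQ_w^J(b'):|b_i-b_i'|<\theta e^{-\ell_iw}\ \forall i\in J'\}
\end{equation}
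meets at most $m$ cells of $\cQ^J_{w+D}$. Then
\[\frac{\log|A|}s\le\frac{\log2m}D+C_1\sum_{i\in J'}\oBr^i_s(A,\theta)+\frac{C_1D}s.\]
\end{lemma}

\begin{proof}
Let $h_w$ be the Shannon entropy of the cell $\cQ^J_w(b)$, with $b$ uniform in $A$. Choose $C_1$ so that a cell of level $w$ always contains at most $e^{C_1D}$ cells of level $w+D$, and so that $h_w\le C_1(w+1)$ for $w\geq0$.

Let $(b,b')$ be the random pair at level $w$. By conditional independence, $h_{w+D}-h_w$ is the entropy of $\cQ^J_{w+D}(b)$ given $b'$. Conditioning further on whether $b$ belongs to \eqref{slab}, we get
\[h_{w+D}-h_w\le\log2+\log m+C_1D\sum_{i\in J'}\Br_w^i(A,\theta).\]
The sum of the left side over $0\le w<s$ is
\[\sum_{w=s}^{s+D-1}h_w-\sum_{w=0}^{D-1}h_w\geq D\log|A|-C_1D^2.\]
Divide by $sD$.
\end{proof}

\subsection{Separation of multipliers}

We use Baker's theorem in the following form (see \cite{BW93}). Given non-zero algebraic numbers $a_1,\dots,a_r\in\bC$, there is $C$ such that $|a_1^{n_1}\cdots a_r^{n_r}-1|\geq(2|n|)^{-C}$ for all $n\in\bZ^r$ for which the left side is not zero. Since $\zeta$ is an embedding, this applies to $|\zeta_i^n-1|$ for all archimedean $i$ and all $n\neq0$.

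\begin{lemma}\label{baker}
Let $v\in V^+\setminus\{0\}$, $J=\{i:v_i\neq0\}$ and $0<\epsilon\le\frac14$. There is $C_2$ such that for all $L\geq2$ and $H\subset\bZ^r\cap B_L$ there is $\cM\subset H+T_\epsilon$ with $|\cM|\geq\#_\eta H/d$, for which the vectors $\zeta^mv$, $m\in\cM$, are distinct, lie in the unit ball, and are $(J,\lceil C_2\log L\rceil)$-separated.
\end{lemma}

\begin{proof}
Constants may depend on $v$. Choose $\#_\eta H$ elements $h\in H$ with $1$-separated projections to $\eta^\perp$. The quantity $\max_{i\in J}e^{\ell_it}|\zeta_i^hv_i|$ increases continuously from $0$ to $\infty$ with $t$. So there is $t$ with $|t|\le CL$ such that $m=h+n_\epsilon(t)$ satisfies $c\le|\zeta^mv|\le1$. Different $h$ give different $m$, because $\epsilon\le\frac14$. For at least a fraction $1/d$ of these $m$, the norm $|\zeta^mv|$ is attained at the same index $i$. Let $\cM$ consist of those. For distinct $m,m'\in\cM$,
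\[|\zeta_i^mv_i-\zeta_i^{m'}v_i|\geq c|\zeta_i^{m-m'}-1|\geq L^{-C}.\qedhere\]
\end{proof}

\section{Sets that contain two points of an unstable leaf}

This section is devoted to the following proposition.

\begin{proposition}\label{core}
Let $E$ be abundant across $\eta$, let $\epsilon>0$ and let $v\in V^+\setminus\{0\}$. Then there is no $y\in X$ such that both $y$ and $y+\pi(v)$ belong to $Y_\epsilon(E)$.
\end{proposition}

\subsection{Characters along the line}

There are a finite set $\Xi$ of non-trivial characters of $X$ and $c_U>0$ such that
\begin{equation}\label{bias}
\max_{\chi\in\Xi}\Big|\int\chi\,d\mu\Big|\geq c_U\quad\text{for every probability measure $\mu$ on }X\setminus U.
\end{equation}
To see this, take a continuous function supported in $U$ with Haar integral $1$, and approximate it uniformly within $\frac14$ by a linear combination of characters. We regard characters as functions on $V$, and put
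\[\phi(z)=\min_{\chi\in\Xi}|\chi(z)-1|^2.\]
The assumption $\eta\notin\cR$ enters only through the next lemma.

\begin{lemma}\label{noncancel}
For every $\epsilon>0$ and every compact $Z\subset V^+\setminus\{0\}$ there is a finite set $F\subset T_\epsilon$ with $\inf_{z\in Z}\sum_{k\in F}\phi(\zeta^kz)>0$.
\end{lemma}

\begin{proof}
By compactness it suffices to find, for each $z\in V^+\setminus\{0\}$, one $k\in T_\epsilon$ with $\phi(\zeta^kz)>0$. On $V^+$ write $\chi(z)=e^{2\pi\mathrm i\Tr(\xi_\chi z)}$ with $\xi_\chi\in K^\times$. By van der Waerden's theorem there is $N$ such that every coloring of $\{1,\dots,N\}$ by $\Xi$ has a monochromatic progression of length $d+1$.

Let $n=n_{\epsilon/N}(-t)$ with $t$ large. Then $jn\in T_\epsilon$ for $1\le j\le N$. Also $n\notin\cR$, because $\cR$ is a closed cone not containing $-\eta$. Since $\zeta^n$ strongly contracts $V^+$, we have $|\Tr(\xi_\chi\zeta^{jn}z)|<1$ for all $\chi\in\Xi$ and $j\geq1$.

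Suppose $\phi(\zeta^{jn}z)=0$ for all $1\le j\le N$. Then for each such $j$ one of these traces is zero. So there are $\xi\in K^\times$ and integers $a,g\geq1$ with
\[\Tr(\xi\zeta^{(a+jg)n}z)=0,\qquad0\le j<d.\]
As $\zeta^{gn}$ generates $K$, the numbers $\xi\zeta^{(a+jg)n}$, $0\le j<d$, form a basis of $K\otimes\bR$. The trace form is non-degenerate, so $z=0$, a contradiction.
\end{proof}

\subsection{A square function estimate}

Let $\mathbf1_J\in V_J$ be the vector whose coordinates in $J$ all equal $1$. The next lemma says that a subset of an unstable leaf in $Y_{3\epsilon}(H)$, and a set of multipliers coming from $H$, can rarely branch at dual scales.

\begin{lemma}\label{square}
Let $A\subset V_J$ and $\Omega\subset\{\zeta^m\mathbf1_J:m\in H+T_\epsilon\}$ be finite and non-empty, and suppose $y+\pi(A)\subset Y_{3\epsilon}(H)$. Then for all $i\in J$, $\theta,\theta'\in(0,1)$ and integers $t$ and $s\geq2$,
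\[\sum_{u=0}^{s-1}\Br^i_u(\Omega,\theta)\,\Br^i_{t-u}(A,\theta')\le C\log s.\]
Here $C$ may depend on $\theta,\theta'$, but not on $A,\Omega,H,y,s,t$.
\end{lemma}

\begin{proof}
Put $n=n_\epsilon(t)$. For each $u$, let $(\omega,\omega')$ be the random pair of $\Omega$ at level $u$ and, independently, let $(b,b')$ be the random pair of $A$ at level $t-u$. The vector
\[z_u=\zeta^n(\omega-\omega')(b-b')\in V_J\]
always satisfies $|z_u|\le C$. It satisfies $|z_u|\geq c\theta\theta'$ with probability at least $\Br^i_u(\Omega,\theta)\Br^i_{t-u}(A,\theta')$. By Lemma \ref{noncancel}, this product is at most $C\sum_{k\in F}\mathbb E\,\phi(\zeta^kz_u)$, where the finite set $F\subset T_\epsilon$ is independent of $A,\Omega,H,y,s,t$. So it suffices to fix $k\in F$ and prove
\begin{equation}\label{goal}
\sum_{u=0}^{s-1}\mathbb E\,\phi(\zeta^kz_u)\le C\log s.
\end{equation}

\noindent{\bf Step 1.} For $\chi\in\Xi$ and $\omega\in\Omega$ define a function on $A$ by $f^\chi_\omega(b)=\chi(\zeta^{k+n}\omega b)$. Give $A$ the uniform measure, and let $f^\chi_{\omega,w}$ be the conditional expectation of $f_\omega^\chi$ with respect to $\cQ^J_w$.

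If $\omega=\zeta^m\mathbf1_J$, then $k+n+m\in H+T_{3\epsilon}$, so the points $\zeta^{k+n+m}.(y+\pi(b))$, $b\in A$, avoid $U$. Applying \eqref{bias} to the image of the uniform measure on one cell gives
\begin{equation}\label{cellbias}
\max_{\chi\in\Xi}|f^\chi_{\omega,w}(b)|\geq c_U\qquad\text{for all }\omega,w,b.
\end{equation}
Let $D=\lceil\ell^{-1}\log s\rceil$ and $\Delta^\chi_{\omega,w}=f^\chi_{\omega,w+D}-f^\chi_{\omega,w}$. As $w$ runs through a residue class modulo $D$, these are orthogonal martingale differences of a function of norm $1$. Hence
\begin{equation}\label{orth}
\sum_{w\in\bZ}\|\Delta^\chi_{\omega,w}\|_2^2\le D.
\end{equation}

\noindent{\bf Step 2.} Fix $u$, put $w=t-u$, and let $\omega,\omega'$ lie in the same cell of $\cQ_u^J$. Then $f_\omega^\chi=g^\chi f^\chi_{\omega'}$, where $g^\chi(b)=\chi(\zeta^{k+n}(\omega-\omega')b)$. On a cell of $\cQ^J_{w+D}$ the vector $\zeta^{k+n}(\omega-\omega')b$ varies by at most $Ce^{-\ell D}\le C/s$. Since $\chi$ is Lipschitz on $V^+$, we have pointwise
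\[|f^\chi_{\omega,w+D}-g^\chi f^\chi_{\omega',w+D}|\le C/s,\]
and therefore
\[|f^\chi_{\omega,w}-g^\chi f^\chi_{\omega',w}|\le\psi^\chi:=C/s+|\Delta^\chi_{\omega,w}|+|\Delta^\chi_{\omega',w}|.\]
Let $b,b'$ lie in the same cell of $\cQ^J_w$. The functions $f^\chi_{\omega,w}$ and $f^\chi_{\omega',w}$ are constant on that cell, so subtraction gives
\[|f^\chi_{\omega',w}(b)|\,|g^\chi(b)-g^\chi(b')|\le\psi^\chi(b)+\psi^\chi(b').\]
Now $|g^\chi(b)-g^\chi(b')|=|\chi(\zeta^kz_u)-1|$. Using the character provided by \eqref{cellbias} for $\omega'$, we obtain
\[c_U^2\,\phi(\zeta^kz_u)\le2\sum_{\chi\in\Xi}\big(\psi^\chi(b)^2+\psi^\chi(b')^2\big).\]

\noindent{\bf Step 3.} Take expectations. Each of $\omega,\omega'$ is uniform in $\Omega$, each of $b,b'$ is uniform in $A$, and the two pairs are independent. Thus
\[\mathbb E\,\phi(\zeta^kz_u)\le\frac C{s^2}+\frac C{|\Omega|}\sum_{\omega\in\Omega}\sum_{\chi\in\Xi}\|\Delta^\chi_{\omega,t-u}\|_2^2.\]
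Summing over $u$ and using \eqref{orth} proves \eqref{goal}.
\end{proof}

\subsection{Vanishing of entropy}

\begin{proposition}\label{zero}
Suppose that for some $\delta>0$ there are arbitrarily large $L$ with $\#_\eta(H\cap B_L)\geq L^\delta$. Then for all $J\subset I^+$ and $\epsilon>0$,
\[\log M_J(Y_\epsilon(H),s)=o(s)\qquad(s\to\infty).\]
\end{proposition}

\begin{proof}
We use induction on $|J|$, for all $\epsilon$ at once. The case $J=\emptyset$ is trivial. Let $J\neq\emptyset$. It suffices to treat $Y_{3\epsilon}(H)$ with $\epsilon\le\frac14$, and we may assume this set is non-empty.

\medskip
\noindent{\bf Step 1.} \emph{The multipliers branch in some coordinate.} Apply Lemma \ref{baker} with $v=\mathbf1_J$. We get $\delta'>0$ and, for arbitrarily large $s$, a $(J,s)$-separated set $\Omega_s\subset\{\zeta^m\mathbf1_J:m\in H+T_\epsilon\}$ in the unit ball, with $\log|\Omega_s|\geq\delta's$.

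Apply Lemma \ref{branch} to $\Omega_s$ with $J'=J$ and $\theta=e^{-\bar\ell D}$. Its hypothesis holds with $m$ depending only on $d$. Fix $D$ so that $(\log2m)/D\le\delta'/3$. For large $s$ we obtain $\sum_{i\in J}\oBr_s^i(\Omega_s,\theta)\geq\delta'/(3C_1)$. Hence there are $i\in J$ and $c_1>0$ such that
\begin{equation}\label{omegabr}
\oBr_s^i(\Omega_s,\theta)\geq c_1\quad\text{for infinitely many }s.
\end{equation}

\noindent{\bf Step 2.} \emph{The leaves rarely branch in that coordinate.} Let $A_{s'}$ be a set realizing $M_J(Y_{3\epsilon}(H),s')$, and let $\theta'\in(0,1)$. Summing the estimate of Lemma \ref{square} over $0\le t<s+s'$ gives
\[ss'\,\oBr^i_s(\Omega_s,\theta)\,\oBr^i_{s'}(A_{s'},\theta')\le C(s+s')\log s.\]
Let first $s'\to\infty$, and then $s\to\infty$ along the values in \eqref{omegabr}. We find
\begin{equation}\label{abr}
\lim_{s'\to\infty}\oBr^i_{s'}(A_{s'},\theta')=0\qquad\text{for every }\theta'\in(0,1).
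\end{equation}

\noindent{\bf Step 3.} \emph{Removal of that coordinate.} Let $D\geq1$ now be arbitrary. Let $\theta_D$ be the number given by Lemma \ref{thin} for $H$, $J\setminus\{i\}$ and $D$, and put $\theta'=\min(\theta_D/2,e^{-\bar\ell D})$. Consider the set \eqref{slab} for $A_{s'}$, $J'=\{i\}$ and $\theta'$. It satisfies the hypotheses of Lemma \ref{thin} for $J\setminus\{i\}$, and it meets boundedly many cells of $\cQ^{\{i\}}_{w+D}$. So Lemma \ref{branch} applies with $m\le CM_{J\setminus\{i\}}(Y_\epsilon(H),D)$, where $C$ is independent of $D$. With \eqref{abr} this gives
\[\limsup_{s'\to\infty}\frac{\log|A_{s'}|}{s'}\le\frac{\log\big(2CM_{J\setminus\{i\}}(Y_\epsilon(H),D)\big)}D.\]
By the induction hypothesis the right side tends to $0$ as $D\to\infty$.
\end{proof}

\begin{corollary}\label{finite}
Let $H$ be as in Proposition \ref{zero} and let $\epsilon,\kappa>0$. There is $R$ such that for every bounded $\mathcal B\subset V$,
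\[N_{I^+}\big(\mathcal B\cap\pi^{-1}Y_\epsilon(H\cap B_R),s\big)=O(e^{\kappa s})\qquad(s\to\infty).\]
\end{corollary}

\begin{proof}
Use Lemma \ref{thin} with $J=I^+$ and with $\epsilon/2$ in place of $\epsilon$. By Proposition \ref{zero} there is $D$ with $C_0M_{I^+}(Y_{\epsilon/2}(H),D)\le e^{\kappa D}$. Take the corresponding $\theta$ and $R$. Cut $\mathcal B\cap\pi^{-1}Y_\epsilon(H\cap B_R)$ into finitely many pieces of diameter at most $\theta$. For $i\notin I^+$ and $w\geq0$ we have $\theta\le\theta e^{-\ell_iw}$. So the part of a piece inside one cell of level $w$ meets at most $e^{\kappa D}$ cells of level $w+D$. Iterate this over $w=0,D,2D,\dots$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

Suppose that $y,y+\pi(v)\in Y_{2\epsilon}(E)$, where we may assume $\epsilon\le\frac14$. Replacing $(E,y,v)$ by $(E-e,\zeta^e.y,\zeta^ev)$ for some $e\in E$, we may assume $0\in E$. Let $\delta$ be as in \eqref{abundant}, let $C_2$ be given by Lemma \ref{baker} for $v$, and put $\kappa=\delta/(4C_2)$.

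Let $\mathcal H$ be the closure of $\{E-e:e\in E\}$ in the compact space $\{0,1\}^{\bZ^r}$. Every $H\in\mathcal H$ satisfies $\#_\eta(H\cap B_L)\geq cL^\delta$ for all $L\geq1$, so Corollary \ref{finite} provides a radius $R(H)$. The open sets $\{H':H'\cap B_{R(H)}=H\cap B_{R(H)}\}$ cover $\mathcal H$. Choose a finite subcover, indexed by $H_1,\dots,H_k$, and put
\[Z=\bigcup_{j=1}^kY_\epsilon(H_j\cap B_{R(H_j)}).\]
Then $Y_\epsilon(E-e)\subset Z$ for all $e\in E$. Let $\mathcal B$ be the $1$-neighborhood of a bounded subset of $V$ that maps onto $X$, and let $\tilde Z=\mathcal B\cap\pi^{-1}Z$. We have $N_{I^+}(\tilde Z,s)=O(e^{\kappa s})$.

For large $L$, take $\cM\subset(E\cap B_L)+T_\epsilon$ from Lemma \ref{baker}, and let $s=\lceil C_2\log L\rceil$. For $m\in\cM$, both $\zeta^m.y$ and $\zeta^m.y+\pi(\zeta^mv)$ lie in $Z$, by \eqref{invariance}. As $|\zeta^mv|\le1$, it follows that $\zeta^mv\in\tilde Z-\tilde Z$. The vectors $\zeta^mv$ are $(I^+,s)$-separated, and the difference of two cells contains boundedly many such vectors. Therefore
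\[cL^\delta/d\le|\cM|=O(e^{2\kappa s})=O(L^{\delta/2}),\]
which is false for large $L$.\qed

\section{Proof of the main results}

\subsection{Exit times}\label{exits}

Fix an admissible $\eta$, $\epsilon>0$ and $C_*\geq1$, and keep the notation $T_\epsilon$, $I^+$, $\ell$. Let $\mathcal A$ be the set of unit vectors $\eta'$ such that $I^+_{\eta'}=I^+$ and every point $t\eta'$, $t\in\bR$, lies within distance $C_*$ of some $n(\eta',t)\in G_\epsilon(\bR\eta')$. We fix a choice of $n(\eta',t)$. Put $a=\max_i\|\lambda_i\|$ and $C_3=e^{2aC_*}$.

Since $X$ is compact and $T_\epsilon$ is infinite, for each $\rho\in(0,1)$ we can fix a finite set $F_\rho\subset T_\epsilon$ with the following property: for every $y\in X$ there are distinct $f,f'\in F_\rho$ and $u\in V$ with $|u|\le\rho$ and $\zeta^f.y-\zeta^{f'}.y=\pi(u)$. Write $\|F_\rho\|=\max_{f\in F_\rho}|f|$.

\begin{definition}
A number $t'$ is a {\bf $\rho$-exit time} for $x\in X$ and $\eta'\in\mathcal A$ if there are $f,f'\in F_\rho$ and $v\in V$ such that
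\begin{gather*}
\zeta^{n(\eta',t')+f}.x=\zeta^{n(\eta',t')+f'}.x+\pi(v),\\
C_3^{-1}\le\max_{i\in I^+}|v_i|\le C_3,\qquad\max_{i\notin I^+}|v_i|\le C_3\rho.
\end{gather*}
\end{definition}

\begin{lemma}\label{exit}
Suppose $x$ is not a $W_\eta$-translated torsion point.
\begin{enumerate}
\item[(i)] For all $\eta'\in\mathcal A$, $\rho\in(0,1)$ and $t\geq0$ there is a $\rho$-exit time $t'\geq t$.
\item[(ii)] If $x$ is Diophantine, there are numbers $t_0(\rho)$ and a constant $C_4\geq1$, independent of $\rho$, such that one can take $t'\le C_4t$ whenever $t\geq t_0(\rho)$ and $|\eta'-\eta|\le\ell/(2a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=\pi(\tilde x)$ and $n=n(\eta',t)$. Choose $f,f',u$ as above for $y=\zeta^n.x$, and put $\mu=\zeta^f-\zeta^{f'}\in K^\times$. Then
\begin{equation}\label{u}
u=\mu\zeta^n(\tilde x-\gamma),\qquad\gamma\in\mu^{-1}\Gamma\subset Q^{-1}\Gamma,
\end{equation}
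where $Q$ depends only on $F_\rho$. By the assumption on $x$, some $j\in I^+$ has $u_j\neq0$. Define $t'\geq t$ by
\[\max_{i\in I^+}e^{(t'-t)\lambda_i(\eta')}|u_i|=1.\]
Since $\lambda_i(\eta')\le0$ for $i\notin I^+$, the vector $v=\zeta^{n(\eta',t')-n}u$ shows that $t'$ is a $\rho$-exit time.

For (ii), \eqref{u} gives $1+|\gamma|\le C(\rho)e^{at}$. Since $|\zeta_j^n|\geq e^{-aC_*}$, the Diophantine condition gives $|u_j|\geq c(\rho)e^{-a\varkappa t}$. As $\lambda_j(\eta')\geq\ell/2$, we get $t'-t\le(2/\ell)(a\varkappa t-\log c(\rho))$. So $C_4=2+2a\varkappa/\ell$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Choose $C_*$ so that $\eta\in\mathcal A$.

(i) Suppose $(E+G_{3\epsilon}(\bR_+\eta)).x$ misses a non-empty open set $U$. For $k\geq2$ choose a $\frac1k$-exit time $t_k\geq k+\|F_{1/k}\|$ for $\eta$, with associated $f_k,f_k',v_k$. Along a subsequence, $\zeta^{n(\eta,t_k)+f'_k}.x\to y$ and $v_k\to v\in V^+\setminus\{0\}$. For each $n\in T_\epsilon$, the elements $n+n(\eta,t_k)+f_k$ and $n+n(\eta,t_k)+f_k'$ lie in $G_{3\epsilon}(\bR_+\eta)$ for large $k$. Hence $y,y+\pi(v)\in Y_\epsilon(E)$, contrary to Proposition \ref{core}.

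(ii) Suppose $(E+T_{3\epsilon}).x$ misses $U$. In the toral case $-\eta$ is admissible too, and has the same sets $T_\epsilon$ and the same abundant sets. Run the proof of Lemma \ref{exit} with $t=0$ and $n(\eta,0)=0$. By \eqref{u}, $u\notin V^0_\eta$. Replacing $\eta$ by $-\eta$ if necessary, we may assume that $u$ has a non-zero coordinate in $I^+$ for a sequence of $\rho$ tending to $0$. For these $\rho$ that proof yields $\rho$-exit times. We conclude as in (i); no lower bound on the exit times is needed now.
\end{proof}

\subsection{Magnifying a set of directions}

Fix $x\in X$. Given $J\subset I$, $\epsilon>0$, $C_*\geq1$ and a non-empty open set $U$, let $\Theta$ be the set of $\eta'\in\cE(x)$ such that
\begin{itemize}
\item $I^+_{\eta'}=J$;
\item every point of $\bR\eta'$ is within distance $C_*$ of $G_\epsilon(\bR\eta')$;
\item $G_{4\epsilon}(\bR_+\eta').x\cap U=\emptyset$.
\end{itemize}
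By \eqref{nt}, countably many such sets cover $\cE(x)$. We fix one of them and a point $\eta\in\Theta$, and use \S\ref{exits} for this $\eta$. Note that $\Theta\subset\mathcal A$.

Say that a set $\Sigma$ is \emph{$(c,\delta,L)$-rich at $(\eta',\tau)$} if $\eta'\in\Sigma$ and, for all $\eta''\in\Sigma\cap B(\eta',L\tau)$ and $1\le R\le L$, the set $\Sigma\cap B(\eta'',R\tau)$ has a $\tau$-separated subset of size at least $cR^\delta$.

\begin{lemma}\label{blowup}
For all $c,\delta>0$ and $C_4\geq1$ there are $\rho\in(0,1)$, $\tau_0>0$ and $L\geq2$ with the following property. Let $\eta'\in\Sigma\subset\Theta$, $|\eta'-\eta|\le\tau_0$ and $0<\tau\le\tau_0$. If $[1/\tau,C_4/\tau]$ contains a $\rho$-exit time for $\eta'$, then $\Sigma$ is not $(c,\delta,L)$-rich at $(\eta',\tau)$.
\end{lemma}

\begin{proof}
Otherwise for each $k\geq2$ there is a counterexample $(\Sigma_k,\eta_k,\tau_k)$ for the parameters
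\[\rho=\frac1k,\qquad L=k,\qquad\tau_0=\frac1{k(1+\|F_{1/k}\|)}.\]
Let $t_k$ be the exit time, with associated $f_k,f_k',v_k$. Put $n_k=n(\eta_k,t_k)$ and
\[E_k=\{n(\eta',t_k)-n_k:\eta'\in\Sigma_k\}.\]
Passing to a subsequence, we may assume that $E_k\to E$ in $\{0,1\}^{\bZ^r}$, that $\zeta^{n_k+f_k'}.x\to y$, and that $v_k\to v\in V^+\setminus\{0\}$. We have $0\in E$.

Let $e\in E$. For large $k$ we can write $n_k+e=n(\eta_k',t_k)$ with $\eta'_k\in\Sigma_k$, and then
\begin{equation}\label{close}
|\eta_k'-\eta_k|\le(|e|+2C_*)/t_k\le(|e|+2C_*)\tau_k.
\end{equation}

We claim that $E$ is abundant across $\eta$. Fix $R\geq1$. By \eqref{close} and richness, for large $k$ there are at least $cR^\delta$ points $\eta''\in\Sigma_k\cap B(\eta_k',R\tau_k)$ which are $\tau_k$-separated. The vectors $t_k\eta''$ are $1$-separated. Since the $\eta''$ are unit vectors tending to $\eta$, the projections of the $t_k\eta''$ to $\eta^\perp$ are $\frac12$-separated for large $k$. The elements $n(\eta'',t_k)-n_k$ of $E_k$ lie in $B(e,C_4R+2C_*)$, and each is within $C_*$ of $t_k\eta''-n_k$. For large $k$ the sets $E_k$ and $E$ agree on this ball. Hence
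\[\#_\eta\big(E\cap B(e,C_4R+2C_*)\big)\geq c'R^\delta,\]
where $c'>0$ depends only on $c$, $C_*$ and $r$. This proves the claim.

Now let $n\in T_\epsilon$. By \eqref{close} and the choice of $\tau_0$, we have $(1+\|F_{1/k}\|)|\eta_k'-\eta|\to0$. So for large $k$ the elements $f_k+n$ and $f_k'+n$ of $T_{2\epsilon}$ lie in $G_{3\epsilon}(\bR\eta_k')$. Also $t_k\geq k(1+\|F_{1/k}\|)$. It follows that
\[n_k+e+f_k+n,\quad n_k+e+f_k'+n\ \in\ G_{4\epsilon}(\bR_+\eta_k').\]
Since $\eta_k'\in\Theta$, these elements send $x$ outside $U$. In the limit, $y$ and $y+\pi(v)$ belong to $Y_\epsilon(E)$. This contradicts Proposition \ref{core}.
\end{proof}

\subsection{Proof of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{rays}]
It suffices to prove both statements for each of the sets $\Theta$.

\medskip
(i) Let $c,\delta$ be the constants in the definition of positive lower dimension for $\Sigma$. Suppose $\Theta\cap\Sigma$ is not porous in $\Sigma$. Then there is $\eta\in\Theta\cap\Sigma$ such that, for each fixed $L$ and all small $\tau$, every point of $\Sigma\cap B(\eta,2L\tau)$ is within $\tau/2$ of a point of $\Theta\cap\Sigma$.

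Let $\eta''\in\Theta\cap\Sigma\cap B(\eta,L\tau)$ and $4\le R\le L$. The set $\Sigma\cap B(\eta'',R\tau/2)$ has a $2\tau$-separated subset of size at least $c(R/4)^\delta$. Moving its points by at most $\tau/2$ gives a $\tau$-separated subset of $\Theta\cap\Sigma\cap B(\eta'',R\tau)$ of the same size. Put $c'=4^{-\delta}\min(c,1)$, so that a single point suffices when $R\le4$. We have shown that for every $L$, the set $\Theta\cap\Sigma$ is $(c',\delta,L)$-rich at $(\eta,\tau)$ for all small $\tau$.

Take $\rho,\tau_0,L$ from Lemma \ref{blowup} for $c'$, $\delta$ and $C_4=1$. By Lemma \ref{exit}(i) there are arbitrarily large $\rho$-exit times $t'$ for $\eta$. The choice $\tau=1/t'$ contradicts Lemma \ref{blowup}.

\medskip
(ii) Fix $\eta\in\Theta$ and $\delta\in(0,1)$. Put $c=1-2^{-\delta}$, so that $c\le2^{-\delta}$. Take $C_4$ from Lemma \ref{exit}(ii), and then $\rho,\tau_0,L$ from Lemma \ref{blowup}. Decrease $\tau_0$ so that $\tau_0\le\ell/(2a)$ and $1/\tau_0\geq t_0(\rho)$, and let $\Theta'=\Theta\cap B(\eta,\tau_0)$. By the two lemmas, for $\tau\le\tau_0$ no subset of $\Theta'$ is $(c,\delta,L)$-rich at $(\eta',\tau)$ for any $\eta'$.

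Let $N(\tau)$ be the largest size of a $\tau$-separated subset of $\Theta'$. For $\tau\le\tau_0$ start with such a subset and remove its points as follows. While the remainder $\Sigma$ is non-empty, it is not rich, so there are $\eta''\in\Sigma$ and $R\in[1,L]$ with $|\Sigma\cap B(\eta'',R\tau)|<cR^\delta$. Remove this ball and repeat.

Each time $cR^\delta>1$, so $R>2$. The centers used with $2^l\le R<2^{l+1}$ are $2^l\tau$-separated, since a later center lies outside all earlier balls. Therefore
\[N(\tau)\le c\sum_{l\geq1,\ 2^l\le L}2^{(l+1)\delta}N(2^l\tau)\qquad(\tau\le\tau_0).\]
Choose $M$ such that $N(\tau)\le M\tau^{-2\delta}$ for $\tau_0\le\tau\le L\tau_0$. Since $c\,2^\delta\sum_{l\geq1}2^{-l\delta}=1$, induction over the ranges $[2^{-j-1}\tau_0,2^{-j}\tau_0]$ extends this bound to all $\tau\le\tau_0$. So $\Theta'$ has upper box dimension at most $2\delta$.

Countably many such neighborhoods cover $\Theta$. Hence its packing dimension is at most $2\delta$, and $\delta$ was arbitrary.
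\end{proof}

\begin{proof}[Proof of Corollary \ref{toral}]
First, $P_S\not\subset\cR$. Otherwise $P_S$ would lie in one of the rational subspaces forming $\cR$. So would all integer points close enough to $P_S$, contrary to hypothesis (2). Let $\Sigma$ be the unit sphere of $P_S$. By hypothesis (1) it is connected and has positive lower dimension. The set $\Sigma\cap\cR$ is closed and nowhere dense in $\Sigma$.

(i) Let $x=\pi(\tilde x)$ and $\Sigma_x=\{\eta\in\Sigma:\tilde x\in K+W_\eta\}$. For $\eta'$ near $\eta$ we have $W_{\eta'}\subset W_\eta$, so $\Sigma_x$ is closed. For $\eta\in\Sigma_x$, the element $\gamma_\eta\in K$ with $\tilde x-\gamma_\eta\in W_\eta$ is unique, being determined by its coordinate at any $i\in I_\eta^+$. It is therefore locally constant on $\Sigma_x$. If $\Sigma_x=\Sigma$, it is a constant $\gamma$, and $\tilde x-\gamma\in\bigcap_{\eta\in\Sigma}W_\eta=V_{\langle S\rangle}$. This is excluded. So $O=\Sigma\setminus(\Sigma_x\cup\cR)$ is open and non-empty, and Theorem \ref{rays} gives the assertion.

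(ii) Choose $\eta\in\Sigma\setminus\cR$ with $V^0_\eta=V_{\langle S\rangle}$, and $\eta'\in\Sigma$ orthogonal to $\eta$. Choose an integer $g\geq3$ with $\log2/\log g\le\delta$. Let $\mathcal D$ be the set of non-negative integers whose digits in base $g$ are all $0$ or $1$. For each $k\in\mathcal D$ choose $e_k\in G_{\epsilon/2}(\bR\eta')$ within bounded distance of $k\eta'$.

Changing the last $j$ digits of $k\in\mathcal D$ produces $2^j$ elements of $\mathcal D$ within distance $g^j$ of $k$. So $E=\{e_k:k\in\mathcal D\}$ is abundant across $\eta$. The set $G'=E+G_{\epsilon/2}(\bR\eta)$ lies in $G_\epsilon(P_S)$ and has $O(R^{1+\delta})$ elements of norm at most $R$. Apply Theorem \ref{lines}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{circle}]
Take $K=\bQ$, $I=\{\infty\}\cup\{l\text{ prime}:l\mid pq\}$, $\Gamma=\bZ[1/pq]$ and $\zeta^{(k,m)}=p^kq^m$. Here $\cR=\emptyset$, and every $\eta$ in the positive quadrant is admissible, with $I_\eta^+=\{\infty\}$. Let $\tilde x$ have real coordinate $x$ and all other coordinates zero. Then $\tilde x\notin K+W_\eta$, because $x$ is irrational.

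The denominator of $\gamma\in Q^{-1}\Gamma$ is at most $Q(1+|\gamma|)^{|I|}$. So $\pi(\tilde x)$ is Diophantine if $x$ is not a Liouville number.

The quotient of $X$ by the image of $\prod_{l\mid pq}\bZ_l$ is $\bR/\bZ$, and the quotient map sends $\zeta^{(k,m)}.\pi(\tilde x)$ to $p^kq^mx$. Let $\eta$ be the direction of $(1,\vartheta)$. For small $\epsilon'$, all $(k,m)\in G_{\epsilon'}(\bR_+\eta)$ satisfy $k,m\geq0$ and $|m-\vartheta k|<\epsilon$. Since $\vartheta\mapsto\eta$ is locally bi-Lipschitz, the corollary follows from Theorem \ref{rays}.
\end{proof}

\end{document}
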